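\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\remark}{\noindent{\em Remark}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Cyclic covers and the algebraicity of continuous maps\\ to irregular varieties}
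\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a complex projective manifold whose Albanese map is generically finite onto a variety of general type. Let $f:X\to Y$ be a continuous map from a projective manifold, non-zero on the top cohomology of $Y$. We prove that if $f$ respects the Hodge decompositions of the cyclic \'etale covers, then it acts on twisted holomorphic forms as a unique dominant rational map. For these varieties this solves the Hodge-theoretic anabelian problem, for dominant maps as well as isomorphisms.
\end{abstract}

\section*{Introduction}

Let $X$ and $Y$ be smooth projective varieties. The anabelian problem is to recover the dominant maps from $X$ to $Y$ from homotopy theory together with an action of a group. Over a number field this group is the Galois group. When $Y$ is a hyperbolic curve the problem was solved by Mochizuki \cite{Mo}. For varieties which are not aspherical the fundamental group has to be replaced by the homotopy type. Schmidt and Stix \cite{SS} showed that, for subvarieties of products of hyperbolic curves, the map from isomorphisms of varieties to isomorphisms of \'etale homotopy types has a functorial retraction.

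Over the complex numbers there is an action of $\bC^\ast$, defined by Simpson \cite{Si} on the pro-algebraic fundamental group and by Katzarkov, Pantev and To\"en \cite{KPT} on the schematic homotopy type. Wang \cite{Wa} has proposed to use it in place of the Galois action. He proves the analogue of Mochizuki's theorem for curves and a version for ball quotients, and raises the problem of extending this to varieties which are not aspherical. Among earlier results in the same spirit are the Torelli theorem for pointed curves of Hain and Pulte \cite{Ha,Pu}, and the theorem of Catanese \cite{Ca} that fibrations over varieties of Albanese general type are detected by the cohomology ring. The latter produces a map to some variety, but not to a prescribed one.

In this paper we solve the problem for every $Y$ which is generically finite over a subvariety of general type of an abelian variety. This includes all smooth subvarieties of products of curves of genus at least two, and their ramified covers. The variety $X$ is arbitrary, and so is the degree of the map. We need only the most elementary trace of the action of $\bC^\ast$, namely the Hodge decomposition of the cohomology twisted by a character of finite order. To every cohomologically dominant continuous map $f$ preserving these decompositions we attach, functorially, a dominant rational map $r(f)$. We do not claim that $r(f)$ is homotopic to $f$. The two agree on twisted holomorphic forms, and also on profinite fundamental groups if $f$ preserves the Hodge decompositions of all finite covers. An example at the end shows that it is not enough for $Y$ to be of general type with finite Albanese map.

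Our tools are Saito's theory of Hodge modules and the generic vanishing theory of Kr\"amer--Weissauer \cite{KW}, Schnell \cite{Sc} and Pareschi--Popa--Schnell \cite{PPS}. Convolution of perverse sheaves on an abelian variety is used as in \cite{KW}, and the Morse theory of closed one-forms goes back to Novikov \cite{No}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Twisted cohomology}

The letters $X$, $Y$ and $Z$ will denote connected complex projective manifolds. Let $A=V/\Lambda$ be an abelian variety and let $\pi:V\to A$ be its universal cover. We put
$$
\bT=\Hom(\Lambda,\bC^\ast),\qquad R=\bQ[\Lambda].
$$
A character $\rho\in\bT$ defines a local system of rank one on $A$, also denoted by $\rho$, and a holomorphic line bundle $L_\rho$. Every element of $\Pic^0(A)$ is $L_\chi$ for a unitary character $\chi$.

For a morphism $a:X\to A$ let $\hat X=X\times_AV$, and let $\hat a:\hat X\to V$ be the projection. The cover $\hat X$ may be disconnected. The group $H^k(X,\rho)$ is computed by the forms $\alpha$ on $\hat X$ such that $\lambda^\ast\alpha=\rho(\lambda)\alpha$ for all $\lambda\in\Lambda$. If $\chi$ has finite order, $H^k(X,\chi)$ is an eigenspace in the cohomology of a cyclic \'etale cover of $X$. It is thus the direct sum of the spaces
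$$
H^{p,q}(X,\chi)=H^q(X,\Omega^p_X\otimes a^\ast L_\chi),\qquad p+q=k.
$$

\subsection{Hodge maps to admissible varieties}\label{maps}

By Ueno's theorem \cite{U}, a subvariety of $A$ is of general type if and only if only finitely many translations preserve it.

\begin{definition}
The manifold $Y$, of dimension $n\geq1$, is {\em admissible} if its Albanese map $b:Y\to A$ is generically finite onto a subvariety $\Sigma$ of general type.
\end{definition}

It suffices that some morphism from $Y$ to an abelian variety $A_1$ have this property. Indeed, an abelian subvariety preserving $\Sigma$ must then lie in the kernel of $A\to A_1$, and it is trivial because this map is generically finite on $\Sigma$. In particular finite \'etale covers of admissible manifolds are admissible. So are the positive-dimensional submanifolds of products of curves of genus at least two.

Let $Y$ be admissible and let $f:X\to Y$ be continuous. Let $\hat X$ be the pull-back of the $\Lambda$-cover $\hat Y$. The equivariant map $\hat f:\hat X\to\hat Y$ gives homomorphisms $f^\ast:H^k(Y,\rho)\to H^k(X,\rho)$.

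\begin{definition}
We say that $f$ is a {\em Hodge map} if
$$
f^\ast H^{p,q}(Y,\chi)\subset H^{p,q}(X,\chi)
$$
for all $p,q$ and all $\chi\in\bT$ of finite order. We say that $f$ is {\em dominant} if $f^\ast$ is non-zero on $H^{2n}(Y,\bQ)$.
\end{definition}

The first condition says that $f^\ast$ commutes with the action of $t\in\bC^\ast$ which multiplies $H^{p,q}$ by $t^p$. Applied to $H^1(Y,\bC)$, it shows that $b\circ f$ is homotopic to a morphism $a:X\to A$. We fix a homotopy, and use it to identify $\hat X$ with $X\times_AV$.

By a {\em lift} of a dominant rational map $g:X\dashrightarrow Y$ we mean a $\Lambda$-equivariant map $\hat g$ from $\hat X$ to $\hat Y$ covering $g$ on its domain of definition. Holomorphic forms extend across subsets of codimension two, so a lift defines homomorphisms $g^\ast:H^{p,0}(Y,\chi)\to H^{p,0}(X,\chi)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sheaves on abelian varieties}
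%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we state the known results on which the proof rests, and draw two consequences.

\subsection{Hodge modules and generic vanishing}\label{modules}

\begin{thm}[\cite{Sa1,Sa2}]\label{saito}
Let $\delta:Z\to A$ be a morphism. In the derived category of mixed Hodge modules there is a finite decomposition
$$
R\delta_\ast\bQ\cong\bigoplus_j M_j[-w_j].
$$
Here $M_j$ is a polarisable Hodge module of weight $w_j$. It has irreducible support, of dimension $s_j$ say, and is the intersection complex of a polarisable variation of Hodge structure of weight $w_j-s_j$.
\end{thm}

Over $\bC$ such a variation is a direct sum of complex variations whose local systems are irreducible \cite{De}. We call the corresponding summands of $M_j\otimes\bC$ its {\em simple constituents}. Each is given by a simple right $\cD_A$-module $\cM$ with a good filtration $F_\bullet$. Its perverse sheaf is the de Rham complex $\DR(\cM)$, which ends in degree zero and is filtered by
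$$
F_q\DR(\cM)=[\cdots\to F_{q-1}\cM\otimes V\to F_q\cM].
$$
Let $p(\cM)$ be the largest $p$ with $F_{-p}\cM\neq0$, and let $\cS(\cM)=F_{-p(\cM)}\cM$. We shall use two facts about a constituent of weight $w$ whose support has dimension $s$.
\begin{itemize}
\item[(a)] The integer $p(\cM)-s$ is the largest $p$ for which the variation has a component of type $(p,w-s-p)$. Hence the conjugate constituent $\overline\cM$ satisfies $p(\cM)+p(\overline\cM)\geq w+s$.
\item[(b)] The decomposition respects the filtered de Rham complexes. Hence, for $\chi$ of finite order, a global section of $\cS(\cM)\otimes L_\chi$ defines a class in $F^{p(\cM)}H^w(Z,\chi)$.
\end{itemize}

A coherent sheaf $\cS$ on $A$ is {\em M-regular} if, for every $i>0$, the set of $L\in\Pic^0(A)$ with $H^i(A,\cS\otimes L)\neq0$ has codimension greater than $i$. Such a sheaf is continuously globally generated \cite{PP}. This means that for every non-empty Zariski open set $O\subset\Pic^0(A)$ the evaluation map
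$$
\bigoplus_{L\in O}H^0(A,\cS\otimes L)\otimes L^{-1}\longrightarrow\cS
$$
is surjective.

\begin{thm}[\cite{KW,Sc,PPS}]\label{gv}
Let $M$ be a simple complex perverse sheaf on $A$, with Euler characteristic $e(M)$.
\begin{itemize}
\item[\rm(i)] For $\rho$ in a non-empty Zariski open subset of $\bT$, the group $H^i(A,M\otimes\rho)$ vanishes if $i\neq0$ and has dimension $e(M)$ if $i=0$.
\item[\rm(ii)] If $e(M)=0$, the support of $M$ is invariant under a non-zero abelian subvariety.
\item[\rm(iii)] If $e(M)>0$ and $i>0$, the set of $\rho$ with $H^i(A,M\otimes\rho)\neq0$ has codimension at least $2i+2$ in $\bT$.
\item[\rm(iv)] If $e(M)>0$ and $M=\DR(\cM)$ for a simple constituent $\cM$ of a polarisable Hodge module, then $\cS(\cM)$ is M-regular.
\end{itemize}
\end{thm}

Part (i) is in \cite{KW} and \cite{Sc}. Parts (ii) and (iii) come from the structure theorem for simple holonomic modules in \cite{Sc}, and (iv) is in \cite{PPS}.

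\begin{lemma}\label{summand}
Let $b:Y\to A$ be generically finite onto a subvariety $\Sigma$ of general type, and let $n=\dim Y$. Write $Rb_\ast\bQ[n]=P_Y\oplus N$, where the perverse sheaf $P_Y$ collects the summands with support $\Sigma$. Then the simple constituents of $P_Y$ have positive Euler characteristic, and $b_\ast K_Y$ is M-regular. Moreover, for $\chi$ of finite order,
$$
H^{p,q}(Y,\chi)\subset H^{p+q-n}(A,P_Y\otimes\chi)\quad\mbox{if $p$ or $q$ belongs to $\{0,n\}$}.
$$
\end{lemma}
\pf
The first assertion follows from Theorem \ref{gv}(ii). The step $F_{-n}$ of the direct image is $Rb_\ast K_Y$. By Grauert--Riemenschneider vanishing this is $b_\ast K_Y$, a torsion-free sheaf on $\Sigma$. The summands of $N$ have smaller support, so they have $F_{-n}=0$. Thus $b_\ast K_Y$ is the sum of the sheaves $\cS(\cM)$ over the constituents of $P_Y$, and it is M-regular by Theorem \ref{gv}(iv).

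It follows also that the summand $H^\ast(A,N\otimes\chi)$ contains no classes of type $(n,q)$. By conjugation it contains none of type $(p,n)$. Verdier duality preserves supports, so the dual of $N$ is isomorphic to $N(n)$. This exchanges the types $(p,q)$ and $(n-p,n-q)$, and excludes the types $(0,q)$ and $(p,0)$.
\qed

\subsection{Compact cycles and torsion}

Let $K$ be a constructible complex of $\bQ$-sheaves on $A$, with Verdier dual $K^\vee$. The Mellin transform $C(K)=R\Gamma_c(V,\pi^\ast K^\vee)$ is a perfect complex of $R$-modules \cite{GL,BSS}. The derived fibre at $\rho$ of its $R$-dual is $R\Gamma(A,K\otimes\rho)$. We put
$$
H(K)=H^0(C(K))=\varinjlim_U H^0(U,\pi^\ast K)^\ast,
$$
where $U$ runs over the open balls in $V$. The spaces $H^0(U,\pi^\ast K)$ have finite dimension. An element $\xi\in H(K)$ defines, by pull-back to $V$, a linear form $\xi_\rho$ on $H^0(A,K\otimes\rho)$. For $K=R\delta_\ast\bQ[2k]$ we have $H(K)=H_{2k}(\hat Z,\bQ)$, and $\xi_\rho$ is integration over the cycle $\xi$. The word {\em torsion} will always refer to the $R$-module structure.

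\begin{lemma}\label{torsion}
{\rm(i)} If $\xi_\rho=0$ for all $\rho$ in a non-empty Zariski open set, then $\xi$ is torsion.

{\rm(ii)} Suppose that, for every $i>0$, the set of $\rho$ with $H^i(A,K\otimes\rho)\neq0$ has codimension greater than $i$. Then $H(K)$ is torsion-free.
\end{lemma}
\pf
After inverting a non-zero element of $R$, the cohomology modules of $C(K)$ are free and commute with base change. This gives (i).

For (ii), let $E$ be the $R$-dual of $C(K)$. By Nakayama's lemma the support of $H^i(E)$ lies in the union of the given sets in degrees at least $i$. Since $R$ is regular, $\Ext^i_R(H^i(E),R)=0$ for $i>0$. The spectral sequence
$$
\Ext^i_R(H^j(E),R)\Longrightarrow H^{i-j}(C(K))
$$
then embeds $H(K)$ in the torsion-free module $\Hom_R(H^0(E),R)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with an approximation property, which explains why cyclic covers are enough for our purposes.

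\subsection{Twisted sections}

For a coherent sheaf $\cS$ on $A$, we regard $E_\rho=H^0(A,\cS\otimes L_\rho)$ as the space of sections of $\pi^\ast\cS$ on which $\Lambda$ acts by $\rho$.

\begin{prop}\label{dense}
Let $\cS$ be M-regular and let $U\subset V$ be an open ball. The spaces $E_\chi$, for $\chi$ of finite order, span a dense subspace of the Fr\'echet space $\Gamma(U,\pi^\ast\cS)$.
\end{prop}
\pf
Let $\mu$ be a continuous linear form vanishing on these spaces. We have to show that $\mu=0$. Let $O\subset\Pic^0(A)$ be the open set where the higher cohomology of $\cS\otimes L$ vanishes, and let $\chi$ be any unitary character with $L_\chi\in O$. Over a small polydisc $\Omega\subset\bT$ around $\chi$ the spaces $E_\rho$ form a holomorphic vector bundle.

Let $s_\rho$ be a holomorphic section of this bundle. Choose finitely many generators $e_i$ of $\pi^\ast\cS$ over $U$. By Cartan's Theorem B we can write $s_\rho=\sum h_i(z,\rho)e_i$, with $h_i$ holomorphic on $U\times\Omega$. Hence $\mu(s_\rho)$ is holomorphic in $\rho$. It vanishes at the characters of finite order, which are dense in the compact real form of $\bT$, and so it vanishes identically. Thus $\mu$ is zero on $E_\rho$ for every $\rho\in\Omega$.

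Now let $s\in E_\chi$ and $\ell\in V^\ast$. The section $e^\ell s$ belongs to $E_\rho$, where $\rho(\lambda)=\chi(\lambda)e^{\ell(\lambda)}$. Therefore $\mu(e^\ell s)=0$ for small $\ell$. Differentiating at $\ell=0$ gives $\mu(hs)=0$ for every polynomial $h$, and by continuity for every $h\in\cO(U)$.

By continuous global generation, finitely many such sections $s$, for various $\chi$, generate $\pi^\ast\cS$. By Theorem B they generate $\Gamma(U,\pi^\ast\cS)$ over $\cO(U)$. Hence $\mu=0$.
\qed

\subsection{Main theorem}

\begin{thm}\label{main}
Let $Y$ be admissible and let $f:X\to Y$ be a dominant Hodge map. There is a unique pair, consisting of a dominant rational map $g:X\dashrightarrow Y$ and a lift $\hat g$, such that
\begin{equation}\label{agree}
g^\ast=f^\ast\quad\mbox{on } H^{p,0}(Y,\chi)
\end{equation}
for every $p$ and every $\chi\in\bT$ of finite order.
\end{thm}

We write $g=r(f)$. If the Albanese map of $Y$ is finite, then $Y$ contains no rational curves and $r(f)$ is a morphism.

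\begin{cor}\label{retraction}
The map $r(f)$ depends only on the homotopy class of $f$, and $r(f)=f$ if $f$ is a morphism. If $X$ is admissible and $f_1:X_1\to X$ is a dominant Hodge map, then
$$
r(f\circ f_1)=r(f)\circ r(f_1).
$$
In particular, a Hodge homotopy equivalence of admissible manifolds determines a birational map. For submanifolds of products of curves of genus at least two, $r$ is a functorial retraction from homotopy classes of dominant Hodge maps onto surjective morphisms, and it takes equivalences to isomorphisms.
\end{cor}
\pf
A homotopy identifies the covers and the homomorphisms $f^\ast$. Characters of finite order of $\Lambda$ pull back to characters of finite order of the Albanese lattice of $X$, so $f\circ f_1$ is a Hodge map. The composite $r(f)\circ r(f_1)$, with the composite lift, satisfies (\ref{agree}) for $f\circ f_1$. In particular the two maps agree on $H^1(Y,\bC)$. Products of classes of degree one span $H^{2n}(Y,\bC)$, so $f\circ f_1$ is dominant. The assertions now follow from uniqueness, since a homotopy inverse of a Hodge equivalence is a Hodge map.
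\qed

In the same way $r(f\circ f_1)=r(f)\circ f_1$ for any surjective morphism $f_1$, whether or not $X$ is admissible.

\begin{cor}
Suppose in addition that, for every finite \'etale cover $Y'\to Y$, the map $X\times_YY'\to Y'$ induced by $f$ preserves the Hodge decomposition of cohomology. Then $f$ and $r(f)$ induce the same homomorphism of profinite fundamental groups, up to conjugation.
\end{cor}
\pf
Let $Y'$ be a connected Galois cover with group $G$, and let $X'=X\times_YY'$. On each component of $X'$ the induced map $f'$ to $Y'$ is a dominant Hodge map. By functoriality $r(f')$ is $G$-equivariant and covers $r(f)$. Hence $f$ and $r(f)$ pull $Y'$ back to isomorphic $G$-covers. The two homomorphisms are therefore conjugate in every finite quotient, and by compactness in the limit.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

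When $X$ and $Y$ have the same dimension, the graph of $f$ lifts to a compact cycle in an infinite abelian cover of $X\times Y$. We shall show that, up to torsion, this cycle lies in finitely many fibres of a map to $V$. Over a general point it is then described by a matrix. We shall prove that the entries of this matrix are integers, and that in each column their sum equals the sum of their squares. This will force it to be the matrix of a map.

\subsection{Uniqueness}

Suppose that $(g,\hat g)$ and $(g',\hat g')$ are distinct and both satisfy (\ref{agree}). For a general point $\hat x\in\hat X$ the points $\hat g(\hat x)$ and $\hat g'(\hat x)$ are distinct, they lie over the open set where $b:Y\to\Sigma$ is finite \'etale, and $\hat g$ is a submersion at $\hat x$. Choose a ball $U$ containing the images of the two points in $V$.

The sections of $\pi^\ast b_\ast K_Y$ over $U$ are the holomorphic $n$-forms $\beta$ on $\hat b^{-1}(U)$. The continuous linear map
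$$
\beta\longmapsto(\hat g^\ast\beta-\hat g'^\ast\beta)(\hat x)
$$
vanishes on every $H^{n,0}(Y,\chi)$ with $\chi$ of finite order. By Lemma \ref{summand} and Proposition \ref{dense} it is zero. But by Theorem B there is a form $\beta$ which vanishes at $\hat g'(\hat x)$ and not at $\hat g(\hat x)$. This contradiction proves uniqueness.

\subsection{From compact cycles to fibre classes}

Let $\delta:Z\to A$ be a morphism. By a {\em fibre class} we mean a finite sum $\zeta=\sum_{v\in V}\zeta_v$, with $\zeta_v\in H_{2k}(\hat\delta^{-1}(v),\bQ)$. We use the same letter for its image in $H_{2k}(\hat Z,\bQ)$.

\begin{prop}\label{fibres}
Let $\gamma\in H_{2k}(\hat Z,\bQ)$. Suppose that $\gamma_\chi$ vanishes on $F^{k+1}H^{2k}(Z,\chi)$ for every $\chi$ of finite order. Then $\gamma$ is the sum of a fibre class and a torsion class.
\end{prop}
\pf
By Theorem \ref{saito} we can write $\gamma=\sum\gamma_j$, with $\gamma_j\in H(M_j[2k-w_j])$. If $w_j\neq2k$, then $\gamma_j$ is torsion by Theorem \ref{gv}(i) and Lemma \ref{torsion}(i).

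Suppose that $w_j=2k$ and that $M_j$ is supported at a point. Then $\gamma_j$ is a finite sum of linear forms on stalks of $\pi^\ast M_j$. The stalk at $v$ is a direct summand of $H^{2k}(\hat\delta^{-1}(v),\bQ)$, so $\gamma_j$ is a fibre class.

Suppose finally that $w_j=2k$ and $s_j>0$. Represent $\gamma_j$ by a linear form on $H^0(U,\pi^\ast M_j)$, for some ball $U$. We omit $\pi^\ast$ from now on. We claim that this form vanishes on $H^0(U,\DR(\cM))$ for every simple constituent $\cM$ of $M_j$ with positive Euler characteristic. The other constituents have no cohomology after a general twist, so the claim implies that $\gamma_j$ is torsion.

Since $\gamma_j$ is real, we may replace $\cM$ by its conjugate. By fact (a) of section \ref{modules} we may thus assume that $p(\cM)\geq k+1$. For large $q$ the inclusion of $F_q\DR(\cM)$ in $\DR(\cM)$ is a quasi-isomorphism. By Theorem B, the space $H^0(U,\DR(\cM))$ is then the cokernel of the continuous map of Fr\'echet spaces
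$$
\Gamma(U,F_{q-1}\cM)\otimes V\longrightarrow\Gamma(U,F_q\cM).
$$
The cokernel has finite dimension, so the image is closed. Hence $\gamma_j$ defines a continuous linear form $\mu$ on $\Gamma(U,F_q\cM)$.

Let $\cS=\cS(\cM)$. By fact (b) and the hypothesis, $\mu$ vanishes on $H^0(A,\cS\otimes L_\chi)$ for every $\chi$ of finite order. By Theorem \ref{gv}(iv) and Proposition \ref{dense}, it vanishes on $\Gamma(U,\cS)$.

As $\cM$ is simple, it is generated by $\cS$. So $F_q\cM$ lies in the image of $\cS\otimes_{\cO}F_r\cD_A$ for some $r$. By Theorem B again, every section of $F_q\cM$ over $U$ is a finite sum $\sum_Is_I\partial^I$, where $s_I\in\Gamma(U,\cS)$ and the $\partial^I$ are monomials in the constant vector fields. The terms with $I\neq0$ are exact in the de Rham complex. Hence $\mu=0$.
\qed

\subsection{Integrality of fibre classes}

In this subsection $X$ and $Y$ have the same dimension $n$. We are given morphisms $a:X\to A$ and $b:Y\to A$, generically finite onto their images, with $\Sigma=b(Y)$ of general type. Let $Z=X\times Y$ and $\delta(x,y)=a(x)-b(y)$. Then $\hat Z$ is the quotient by the diagonal action
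$$
W=W(X,Y)=(\hat X\times\hat Y)/\Lambda,
$$
and the fibre of $\hat\delta=\hat a-\hat b$ over $v$ is
$$
W_v\cong\{(x,y)\;|\;a(x)=b(y)+\pi(v)\}.
$$

Let $\zeta=\sum\zeta_v$ be a fibre class of degree $2n$. Choose a smooth dense Zariski open set $\Sigma^0\subset\Sigma$ over which $b$ is finite \'etale. We take it so small that, for each $v$ occurring in the sum, $a^{-1}(\Sigma^0+\pi(v))$ is either empty or finite \'etale over $\Sigma^0+\pi(v)$. The part $W_v^0$ of $W_v$ where $b(y)\in\Sigma^0$ is then finite \'etale over $\Sigma^0$. It is empty unless $a(X)=\Sigma+\pi(v)$.

The restriction of $\zeta_v$ to the top Borel--Moore homology of the complex manifold $W_v^0$ is a locally constant function with rational values. We denote its value at the class of $(\hat x,\hat y)$ by $c(\hat x,\hat y)$. We put $c(\hat x,\hat y)=0$ if $\hat a(\hat x)-\hat b(\hat y)$ does not occur in the sum. These numbers are the {\em coefficients} of $\zeta$.

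To compute them we need the following fact about the Gauss map, which is due to Weissauer \cite{We}. We include the short proof.

\begin{lemma}\label{gauss}
For general $\ell\in V^\ast$, the one-form defined by $\ell$ has a non-degenerate zero on $\Sigma^0$.
\end{lemma}
\pf
The conormal bundle of $\Sigma^0$ is a Lagrangian submanifold of $A\times V^\ast$. By generic smoothness it is enough to show that it dominates $V^\ast$. If not, a dense open subset of it maps submersively onto a manifold $I\subset V^\ast$ of smaller dimension. By the Lagrangian property, the tangent space to the fibre over $\ell$ is everywhere the annihilator of $T_\ell I$. The fibres are algebraic, so their components are open in translates of non-zero abelian subvarieties. There are only countably many abelian subvarieties, and hence $\Sigma$ is invariant under one of them. This contradicts our assumption on $\Sigma$.
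\qed

\begin{prop}\label{integral}
If a fibre class $\zeta$ differs by torsion from an integral class in $H_{2n}(W,\bQ)$, its coefficients are integers. If $\zeta$ is torsion, its coefficients vanish.
\end{prop}
\pf
The second assertion follows from the first, applied to all rational multiples of $\zeta$. To prove the first, fix $v$ and a component of $W_v^0$. Take $\ell$ as in Lemma \ref{gauss}, and a point $(\hat x,\hat y)$ of the component lying over a non-degenerate zero. Then $\hat x$ and $\hat y$ are non-degenerate critical points of the functions $h_X=\ell\circ\hat a$ and $h_Y=\ell\circ\hat b$.

These functions have countably many critical values. Taking $\ell$ very general and multiplying it by a suitable complex number of modulus one, we may assume the following:
\begin{itemize}
\item[(1)] no two distinct critical values of $h_X$, or of $h_Y$, have real difference;
\item[(2)] both $\re\ell$ and $\im\ell$ are injective on the group generated by $\Lambda$ and the vectors occurring in $\zeta$.
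\end{itemize}

Fix K\"ahler metrics on $X$ and $Y$. The gradient flow of $\re h_X$ preserves $\im h_X$. Let $T^+\cong\bR^n$ be the union of $\hat x$ and the ascending trajectories issuing from it. We claim that $\re h_X$ is proper on $T^+$.

Suppose that $\re h_X$ is bounded on one of these trajectories. The trajectory has finite energy, so its projection to the compact manifold $X$ approaches the zero set of $dh_X$. Near this analytic set $dh_X$ has a primitive which vanishes on the set, since local primitives are locally constant on it. It follows that $h_X$ tends to a critical value along the trajectory. This value differs from $h_X(\hat x)$ by a positive real number, contrary to (1). Thus $\re h_X$ tends to infinity on every trajectory. We may therefore parametrise $T^+\setminus\{\hat x\}$ by a small sphere and the value of $\re h_X$, which proves the claim.

In the same way, let $T^-$ be the union of $\hat y$ and the descending trajectories of $\re h_Y$ issuing from it. On $T^+\times T^-$ the function $\ell\circ\hat\delta-\ell(v)$ is real, non-negative and proper, and it vanishes only at $(\hat x,\hat y)$. Hence $T^+\times T^-$ maps properly to $W$, and defines a locally finite integral cycle $\Theta$ of dimension $2n$.

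By (2), the cycle $\Theta$ meets the fibres occurring in $\zeta$ only at $(\hat x,\hat y)$. Near this point both $\hat X$ and $\hat Y$ are identified with an open set of $\Sigma^0$, and $W_v$ with the diagonal. The manifolds $T^+$ and $T^-$ are the ascending and descending manifolds of the same Morse function. Its Hessian is positive on one and negative on the other, so they are transverse. Therefore
$$
\zeta\cdot\Theta=\pm c(\hat x,\hat y).
$$

It remains to show that $\tau\cdot\Theta=0$ for every torsion class $\tau$. Put $\nu(\lambda)=(\lambda\tau)\cdot\Theta$ for $\lambda\in\Lambda$. If $\re\ell(\lambda)\leq t$, the translate by $\lambda$ of a fixed compact cycle representing $\tau$ can meet $\Theta$ only in a compact part, which depends on $t$ alone. As $\Lambda$ acts properly on $W$, only finitely many such $\lambda$ have $\nu(\lambda)\neq0$. If $\nu\neq0$, there is thus a unique $\lambda_0$ in its support at which $\re\ell$ is least.

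Let $\sum r_\kappa\kappa\in R$ be non-zero and annihilate $\tau$. Let $\kappa_0$ maximise $\re\ell$ among the $\kappa$ with $r_\kappa\neq0$. Then
$$
0=\sum_\kappa r_\kappa\,\nu(\lambda_0-\kappa_0+\kappa)=r_{\kappa_0}\nu(\lambda_0),
$$
which is absurd. Hence $\nu=0$.
\qed

\subsection{From fibre classes to rational maps}

We now prove existence in Theorem \ref{main} when $\dim X=n$. We may assume $f$ smooth. Let $d\neq0$ be its degree, and let $a$ be as in section \ref{maps}. For a K\"ahler class $\omega$ on $A$ we have $\int_Xa^\ast\omega^n=d\int_Yb^\ast\omega^n\neq0$, so $a$ is generically finite onto its image.

The graph of $\hat f$ is a copy of $X$ in $W$, and defines an integral class $\gamma\in H_{2n}(W,\bQ)$. For $\alpha\in H^i(X,\chi)$ and $\beta\in H^{2n-i}(Y,\chi^{-1})$ we have
\begin{equation}\label{graph}
\gamma_\chi(\alpha\otimes\beta)=\int_X\alpha\wedge f^\ast\beta .
\end{equation}
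Since $f$ is a Hodge map, $\gamma_\chi$ vanishes on all Hodge types other than $(n,n)$. By Proposition \ref{fibres},
$$
\gamma=\zeta+\tau,
$$
where $\zeta$ is a fibre class and $\tau$ is torsion. By Proposition \ref{integral} the coefficients $c(\hat x,\hat y)$ of $\zeta$ are integers.

\begin{prop}\label{squares}
For general $\hat y$ we have $\sum_{\hat x}c(\hat x,\hat y)^2=d$. In particular $a(X)$ is a translate of $\Sigma$.
\end{prop}
\pf
We compose correspondences in the usual way \cite{CG}. The manifold $(\hat Y\times\hat X\times\hat Y)/\Lambda$ is the fibre product of $W(Y,X)$ and $W(X,Y)$ over $X$. Let $p_{12}$, $p_{23}$ and $p_{13}$ be its projections to $W(Y,X)$, $W(X,Y)$ and $W(Y,Y)$. Identifying homology with compactly supported cohomology, we put
$$
\xi\ast\eta=p_{13\ast}(p_{12}^\ast\xi\cup p_{23}^\ast\eta).
$$
The cup product has compact support because $(p_{12},p_{23})$ is a closed embedding. This operation is $R$-bilinear, and it takes pairs of fibre classes to fibre classes. Transposition $\xi\mapsto\xi^t$ preserves fibre classes and torsion.

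The inverse images of the graph of $\hat f$ and of its transpose meet transversally, in the set of triples $(\hat f(\hat x),\hat x,\hat f(\hat x))$. Hence $\gamma^t\ast\gamma=d[\Delta]$, where $\Delta\subset W(Y,Y)$ is the diagonal. It follows that the fibre class $\zeta^t\ast\zeta-d[\Delta]$ is torsion. By Proposition \ref{integral} its coefficients vanish.

Over a sufficiently small Zariski open subset of $\Sigma$, the finitely many fibres involved are locally unions of graphs of biholomorphisms. The coefficient of $\zeta^t\ast\zeta$ at $(\hat y,\hat y')$ is therefore $\sum_{\hat x}c(\hat x,\hat y)c(\hat x,\hat y')$. Taking $\hat y'=\hat y$ gives the formula. Since $d\neq0$, some $W_v^0$ is non-empty, which gives the last assertion.
\qed

Lemma \ref{summand} now applies to $a$ as well as to $b$. This allows us to dispose of $\tau$, even at the trivial character.

\begin{prop}\label{invisible}
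Let $\chi$ have finite order. Let $\alpha\in H^\ast(X,\chi)$ and $\beta\in H^\ast(Y,\chi^{-1})$ have total degree $2n$, and suppose that each has a Hodge type $(p,q)$ with $p$ or $q$ in $\{0,n\}$. Then $\tau_\chi(\alpha\otimes\beta)=0$.
\end{prop}
\pf
Let $m:A\times A\to A$ be the difference map. The complex $K=Rm_\ast(P_X\boxtimes P_Y)$ is a direct summand of $R\delta_\ast\bQ[2n]$, and
$$
H^i(A,K\otimes\rho)=\bigoplus_jH^j(A,P_X\otimes\rho)\otimes H^{i-j}(A,P_Y\otimes\rho^{-1}).
$$
Let $i>0$. One of $j$ and $i-j$ is at least $i/2$. By Lemma \ref{summand} and Theorem \ref{gv}(iii), the group above vanishes outside a set of codimension at least $i+2$. By Lemma \ref{torsion}(ii) the module $H(K)$ is torsion-free, so the component of $\tau$ in it is zero. Finally, $\alpha\otimes\beta$ lies in $H^0(A,K\otimes\chi)$ by Lemma \ref{summand}.
\qed

Take $\chi=1$, let one of $\alpha,\beta$ be $1$, and let the other be the class of a point. We find that $\zeta$ has the same degrees over $Y$ and over $X$ as $\gamma$. Computing these degrees at general points, we obtain
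\begin{equation}\label{degrees}
\sum_{\hat x}c(\hat x,\hat y)=d,\qquad\sum_{\hat y}c(\hat x,\hat y)=1.
\end{equation}
The first equation and Proposition \ref{squares} give
$$
\sum_{\hat x}c(\hat x,\hat y)\bigl(c(\hat x,\hat y)-1\bigr)=0.
$$
The coefficients are integers, so every term is non-negative. Hence every coefficient is $0$ or $1$.

Each component of each $W_v^0$ dominates $X$. By the second equation in (\ref{degrees}), exactly one of these components has coefficient $1$, and it has degree one over $X$. It is thus the graph of a dominant rational map $g:X\dashrightarrow Y$ with $b\circ g=a-\pi(v)$. The equation $\hat b\circ\hat g=\hat a-v$ defines a lift.

We now check (\ref{agree}). Let $G\subset W_v$ be the closure of the graph of $g$. The coefficients of $\zeta-[G]$ vanish. By the localisation sequence in Borel--Moore homology, this class is supported over a proper closed algebraic subset $D\subset X$.

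Let $\beta\in H^{p,0}(Y,\chi^{-1})$ and $\alpha\in H^{n-p,n}(X,\chi)$. The inverse image of $D$ in the cyclic cover has dimension less than $n$, so its mixed Hodge structure has no component of type $(n-p,n)$. Hence $\alpha$ restricts to zero on $D$. Together with (\ref{graph}) and Proposition \ref{invisible}, this gives
$$
\int_X\alpha\wedge f^\ast\beta=\zeta_\chi(\alpha\otimes\beta)=[G]_\chi(\alpha\otimes\beta)=\int_X\alpha\wedge g^\ast\beta .
$$
Both $f^\ast\beta$ and $g^\ast\beta$ have type $(p,0)$, so they are equal by Serre duality.

\subsection{Extending the map from a complete intersection}

Since $f$ is dominant, $\dim X\geq n$. It remains to treat the case $\dim X>n$. In cohomology we have $a^\ast\omega^n=f^\ast b^\ast\omega^n\neq0$ and $a^\ast\omega^{n+1}=0$. Hence $a(X)$ has dimension $n$.

There are only finitely many $u\in A$ with $a(X)=\Sigma+u$. For each of them, the variety
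$$
T_u=\{(x,y)\;|\;a(x)=b(y)+u,\ b(y)\in\Sigma^0\}
$$
is a finite \'etale cover of a dense open subset of $X$. Let $X'\subset X$ be a general complete intersection of very ample divisors, of dimension $n$. By Bertini's irreducibility theorem \cite{J}, the inverse image of $X'$ in every component of every $T_u$ is irreducible.

The manifold $X'$ maps onto $a(X)$, so $f|_{X'}$ is a dominant Hodge map. The previous subsection gives a rational map $g':X'\dashrightarrow Y$, with a lift satisfying $\hat b\circ\hat g'=\hat a-v$. This map is a section of $T_{\pi(v)}$ over a dense open subset of $X'$. By the choice of $X'$, the component of $T_{\pi(v)}$ containing it has degree one over $X$. Hence $g'$ extends to a dominant rational map $g:X\dashrightarrow Y$, and the equation $\hat b\circ\hat g=\hat a-v$ extends the lift.

By the Lefschetz hyperplane theorem, the restriction $H^p(X,\chi)\to H^p(X',\chi)$ is injective for $p\leq n$. Thus (\ref{agree}) for $g'$ implies (\ref{agree}) for $g$. This finishes the proof of Theorem \ref{main}.
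\qed

\remark
The theorem fails if $Y$ is only assumed to be of general type with finite Albanese map. Let $E$ be an elliptic curve. Let $\sigma:C\to E$ be a double cover, branched over a non-empty set $B$ which is preserved by no non-zero translation. For $t\notin B+B-B$ the surface
$$
\{(c_1,c_2,c_3)\in C^3\;|\;\sigma(c_1)+\sigma(c_2)=\sigma(c_3)+t\}
$$
is smooth, and the diagonal involution acts freely on it. The quotient $Y_t$ is a cover $b_t:Y_t\to E^2$ of degree four. It is branched over the ample divisor where one of $z_1$, $z_2$ and $z_1+z_2-t$ lies in $B$, and so it is of general type.

Let $F$ be the anti-invariant part of $\sigma_\ast\bQ$. The sheaf $b_{t\ast}\bQ$ is the sum of $\bQ$ and the pull-backs of $F\boxtimes F$ by the three isomorphisms
$$
(z_1,z_2),\qquad(z_1,z_1+z_2-t),\qquad(z_2,z_1+z_2-t).
$$
Hence $b_t$ is the Albanese map up to isogeny. Each summand depends on $t$ only through a translation. It follows that, for $t'$ near $t$, the diffeomorphism $Y_t\to Y_{t'}$ given by the family is a Hodge map.

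A rational map satisfying (\ref{agree}) would cover a translation of $E^2$. It would have degree one, and so be an isomorphism. The translation would then match the three families of branch curves, which forces it to be zero and $t'=t$.

\end{document}
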